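\documentclass[11pt]{amsart}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\PMod}{\operatorname{PMod}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\HZ}{\mathrm{H}\widetilde{\mathrm{ome}}\mathrm{o}_+(S^1)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\title{Cofinal boundary twists and translation numbers of mapping classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for a surface of genus at least two, with nonempty boundary and any number of marked points, exactly one boundary Dehn twist is cofinal in any given left ordering of the mapping class group. This proves a conjecture of Clay and Ghaswala. We then determine which orderings compute the fractional Dehn twist coefficient. Each ordering assigns an element of $\{1,2,\ldots,\infty\}$ to every marked point and every remaining boundary component. If only $1$ and $\infty$ occur, the translation numbers of the ordering are the fractional Dehn twist coefficients of a filled-in surface. Every other assignment that is constant on the marked points is realised by a continuum of orderings, no two of which give the same translation number function.
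\end{abstract}

\maketitle

\section{Introduction}

The mapping class group of a surface with nonempty boundary can be left-ordered, usually in a great many ways \cite{RW,SW}. This paper asks what these orderings have in common, and how much they can differ at large scale. We write $\Sigma_{g,n}^b$ for the compact oriented surface of genus $g$ with $n$ marked points and $b$ boundary components, and always assume $n+b\geq 1$. Its mapping class group is $\Mod(\Sigma_{g,n}^b)$, and $\PMod(\Sigma_{g,n}^b)$ is the subgroup fixing every marked point. The Dehn twist $T_C$ about a curve parallel to a boundary component $C$ is called a \emph{boundary twist}. All actions on $\RR$ and $S^1$ are by orientation-preserving homeomorphisms, and they need not be faithful.

An element $h$ of a left-ordered group is \emph{cofinal} if every element lies between two powers of $h$. Clay and Ghaswala \cite[Theorem 1]{CG} proved that for $g\geq 1$ the boundary twist of $\Sigma_g^1$ is cofinal in every left ordering; in \cite{BCG} this is recorded with marked points allowed. Their proof generates the group by roots of the boundary twist, and they note that it also applies to the product of the two boundary twists of $\Sigma_g^2$. They conjectured that for $g\geq 2$ and all $b$, any product of positive powers of all the boundary twists of $\Sigma_g^b$ is cofinal in every left ordering \cite[Section 4]{CG}. We prove the following stronger statement.

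\begin{thm}\label{thm:cofinal}
Let $g\geq 1$, and suppose that $\Mod(\Sigma_{g,n}^b)$ or $\PMod(\Sigma_{g,n}^b)$ acts on $\RR$ with no global fixed point. Then some boundary twist acts without fixed points, and if $g\geq 2$ then exactly one does. In particular, in each left ordering of these groups some boundary twist is cofinal, and exactly one if $g\geq 2$.
\end{thm}

\begin{cor}\label{cor:conjecture}
Let $g\geq 2$ and $b\geq 1$, and let $C_1,\ldots,C_b$ be the boundary components of $\Sigma_{g,n}^b$. Then $T_{C_1}^{m_1}\cdots T_{C_b}^{m_b}$ is cofinal in every left ordering of $\Mod(\Sigma_{g,n}^b)$ if and only if every $m_i$ is nonzero.
\end{cor}

Theorem \ref{thm:cofinal} also has content when there is no boundary.

\begin{cor}\label{cor:noaction}
For $g\geq 1$, every action of $\PMod(\Sigma_{g,n})$ on $\RR$ is trivial.
\end{cor}

For $n>2g+2$ these groups are torsion-free, so the usual obstruction to left-orderability does not apply to them.

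We turn to translation numbers. Let $S=\Sigma_{g,n}^b$ with $g\geq 2$. By Theorem \ref{thm:cofinal}, an action of $\Mod(S)$ on $\RR$ with no global fixed point singles out a boundary component $C$. After a change of coordinate, which may reverse orientation, $T_C$ acts as $t\mapsto t+1$. We then say that the action is \emph{normalised at $C$}, and each $h\in\Mod(S)$ has a translation number $\tau(h)$. For the Nielsen--Thurston action at $C$, this is the fractional Dehn twist coefficient $c(h,C)$. Using the rigidity theorem of Mann and Wolff \cite{MW}, Clay and Ghaswala showed that $\tau(h)=c(h,C)$ for every faithful normalised action when $S=\Sigma_g^1$. They observed that this fails for $b>1$, and left open the case of $\Sigma_{g,n}^1$ with $n>0$.

Let $J$ be the set consisting of the marked points and the boundary components other than $C$. For $j\in J$, let $\gamma_j$ be a simple closed curve that cuts off a planar subsurface containing only $C$ and $j$. We use the convention $1/\infty=0$.

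\begin{thm}\label{thm:types}
Let $g\geq 2$. For each action of $\Mod(S)$ normalised at $C$ there are $k_j\in\{1,2,\ldots,\infty\}$ such that $\tau(T_{\gamma_j})=1/k_j$ for all $j\in J$, and $k_j$ is the same for all marked points. Call $(k_j)_{j\in J}$ the \emph{type} of the action. Now fix any such tuple $(k_j)$.
\begin{enumerate}
\item Suppose that every $k_j$ is $1$ or $\infty$. Let $F$ be the homomorphism that forgets the marked points, and caps with discs the boundary components, for which $k_j=1$. Then every action of this type satisfies $\tau(h)=c(F(h),C)$ for all $h\in\Mod(S)$.
\item Otherwise there are $2^{\aleph_0}$ left orderings of $\Mod(S)$ whose dynamic realisations have this type, and whose functions $\tau$ are pairwise distinct.
\end{enumerate}
\end{thm}

In case (1) we prove that the type determines the action up to semiconjugacy. We do not classify the actions in case (2). The theorem shows that the number of functions $\tau$ arising from actions normalised at $C$ is one if $S=\Sigma_g^1$, and is $2^{\aleph_0}$ otherwise. It also identifies the orderings that compute fractional Dehn twist coefficients. When $T_C$ is positive and cofinal, let $[h]_<$ be the integer $m$ with $T_C^m\leq h<T_C^{m+1}$.

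\begin{cor}\label{cor:fdtc}
Let $g\geq 2$, and let $<$ be a left ordering of $\Mod(S)$ in which $T_C$ is positive and cofinal. Then
\[
c(h,C)=\lim_{m\to\infty}\frac{[h^m]_<}{m}\quad\text{for all }h\in\Mod(S)
\]
if and only if none of the twists $T_{\gamma_j}$ is cofinal.
\end{cor}

For $J=\emptyset$ this is \cite[Theorem 3]{CG}. The analogous criterion for braid groups is due to Ba, Clay and Ghaswala \cite[Theorem 1.2]{BCG}, who obtained it from the Dubrovina--Dubrovin ordering.

\subsection{Outline of the paper}
Section \ref{sec:orders} collects facts about orderings, fixed points and translation numbers. Section \ref{sec:mcg} recalls relations in mapping class groups and establishes the torus relation that replaces the roots used in \cite{CG}. Theorem \ref{thm:cofinal} and its corollaries are proved in Section \ref{sec:cofinal}. In Section \ref{sec:rigid} we define the type, and prove Theorem \ref{thm:types}(1) and Corollary \ref{cor:fdtc}. In Section \ref{sec:flexible} we use branched covers to prove Theorem \ref{thm:types}(2). Section \ref{sec:low} shows that the hypotheses on the genus in Theorem \ref{thm:cofinal} and Corollary \ref{cor:conjecture} are needed.

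\section{Orders, fixed points and translation numbers}\label{sec:orders}

\subsection{Orderings and actions}\label{sub:orders}
We refer to \cite{CR}, \cite{Ghys} and \cite[Section 2]{CG} for the material in this subsection. A nontrivial countable left-ordered group $(G,<)$ has a \emph{dynamic realisation}. This is a faithful action on $\RR$ with no global fixed point, such that $f<h$ if and only if $f(0)<h(0)$. An element is cofinal exactly when it has no fixed point in this action.

Let $\HZ$ be the group of homeomorphisms of $\RR$ that commute with $t\mapsto t+1$. On this group the translation number $\tau(h)=\lim h^m(0)/m$ is conjugation-invariant, monotone, and additive on commuting pairs. It vanishes precisely on the elements with a fixed point. If a central element $z\in G$ is positive and cofinal, we may take it to act as $t\mapsto t+1$ in the dynamic realisation. Defining $[h]_<$ by means of $z$, we then have
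\begin{equation}\label{eq:floor}
\left|\tau(h)-\frac{[h^m]_<}{m}\right|\leq\frac1m\qquad(m\geq 1).
\end{equation}
Conversely, let a left-orderable group act on $\RR$ with a central element $z$ acting as $t\mapsto t+1$. Order the group by comparing images of $0$, and break ties with any fixed left ordering. This gives a left ordering in which $z$ is positive and cofinal, and which has the same translation numbers as the action.

A subgroup of $\HZ$ acts on $S^1=\RR/\ZZ$. If it has a finite orbit there, then $\tau$ is a homomorphism on it. If not, it has a unique minimal set in $S^1$, which lies in every nonempty closed invariant set. Collapsing the gaps of this set produces the \emph{minimal model} of the action, which has the same translation numbers. By uniqueness of the minimal set, a normal subgroup with no finite orbit on $S^1$ acts minimally on the circle of the minimal model.

\subsection{Elements with fixed points}

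\begin{lem}\label{lem:common}
Finitely many commuting orientation-preserving homeomorphisms of $\RR$, each having a fixed point, have a common fixed point.
\end{lem}
\begin{proof}
Let $t$ be fixed by all of them except possibly the last one, $h$. Since $h$ has a fixed point, one of the sequences $h^m(t)$, $h^{-m}(t)$ converges. Its limit is fixed by all of them, and the lemma follows by induction.
\end{proof}

\begin{lem}\label{lem:pairs}
Suppose that $x,y\in\HZ$ each have a fixed point in $\RR$.
\begin{enumerate}
\item If $\theta\in\HZ$ commutes with $x$ and $y$, and $\tau(\theta)>0$, then $|\tau(xy)|\leq\tau(\theta)$. In particular $|\tau(xy)|\leq 1$.
\item If $x',y'\in\HZ$ have fixed points in $\RR$ and commute with both $x$ and $y$, then $\tau(xy)=0$ or $\tau(x'y')=0$.
\item If $\tau(xy)=1$, then on $S^1$ the set $\Fix(y)$ lies in a single component of $S^1\setminus\Fix(x)$.
\end{enumerate}
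\end{lem}
\begin{proof}
(1) Take $s\in\Fix(y)$. The set $\Fix(x)$ is $\theta$-invariant, so it contains a point $t\in[s,\theta(s))$. Then $xy(s)=x(s)\leq t<\theta(s)$. Hence $(xy)^m(s)\leq\theta^m(s)$ for all $m\geq1$, and $\tau(xy)\leq\tau(\theta)$. The same argument applies to $y^{-1}x^{-1}$.

(2) If $\tau(xy)\neq0$, then $\tau$ is not a homomorphism on $\langle x,y\rangle$, so this group has a unique minimal set in $S^1$. That set lies in the invariant sets $\Fix(x')$ and $\Fix(y')$. Thus $x'$ and $y'$ have a common fixed point.

(3) The two fixed sets are disjoint, since $\tau(xy)\neq 0$. If the claim fails, there are $s<t<s'<t'<s+1$ with $s,s'\in\Fix(y)$ and $t,t'\in\Fix(x)$. Then $xy(s)<s'$ and $xy(s')<s+1$, which gives $\tau(xy)\leq 1/2$.
\end{proof}

\section{Mapping class groups}\label{sec:mcg}

Our general reference is \cite{FM}. By an \emph{end} of $S=\Sigma_{g,n}^b$ we mean a marked point or a boundary component, and we put $T_j=id$ when $j$ is a marked point. Replacing the marked points by boundary components gives a surjection $\Mod(\Sigma_g^{n+b})\to\PMod(S)$. So with this convention, relations among Dehn twists remain valid when a boundary component is replaced by a marked point.

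Twists about nonseparating curves, which we call \emph{nonseparating twists}, are all conjugate in $\PMod(S)$. They generate it when $g\geq2$.

\subsection{Lanterns and pushing subgroups}
A \emph{lantern} is a four-holed sphere in $S$. Let $d_1,\ldots,d_4$ be its boundary curves, and let $x,y$ be curves in it with geometric intersection number two. The lantern relation says that $T_xT_yT_w=T_{d_1}T_{d_2}T_{d_3}T_{d_4}$ for a third curve $w$. The curves $x,y,w$ induce the three different pairings of the boundary curves. Whenever these twists act by elements of $\HZ$, it follows that
\begin{equation}\label{eq:lantern}
\tau(T_xT_y)=\sum_{i=1}^4\tau(T_{d_i})-\tau(T_w).
\end{equation}

For an end $j$, let $K_j\subset\PMod(S)$ be the kernel of the map that forgets $j$ or caps it with a disc. Let $S_j$ be the resulting surface with its marked points deleted, and suppose $g\geq 2$. If $j$ is a marked point, then $K_j\cong\pi_1(S_j)$. If $j$ is a boundary component, then $K_j$ is the fundamental group of the unit tangent bundle of $S_j$, and $T_j$ generates the fibre subgroup. Pushing $j$ around a simple loop, framed by its tangent vector, gives $T_aT_{a'}^{-1}$, where $a$ and $a'$ bound an annular neighbourhood of the loop \cite[Section 4.2]{FM}.

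\subsection{A relation on the torus with holes}
Let $\alpha_1,\ldots,\alpha_\ell$ be disjoint curves that cut $\Sigma_1^\ell$ into $\ell$ pairs of pants. Suppose that the $i$th pair is bounded by $\alpha_i$, $\alpha_{i+1}$ and the boundary component $d_i$, with indices taken modulo $\ell$. Let $\beta$ be a curve meeting each $\alpha_i$ once. In this subsection a curve and its twist are denoted by the same letter. For $\ell=1,2,3$ respectively, we have the chain and star relations \cite{FM,Gervais}
\begin{equation}\label{eq:star}
d_1=(\alpha_1\beta)^6,\qquad d_1d_2=(\alpha_1\alpha_2\beta)^4,\qquad d_1d_2d_3=(\alpha_1\alpha_2\alpha_3\beta)^3.
\end{equation}
We need an analogue for all $\ell$, in which only $\beta$ is required to appear positively. The method of adding one boundary component at a time follows Korkmaz and Ozbagci \cite{KO}. Relations of this shape also arise from toric surfaces in the work of Hacking and Keating \cite{HK}.

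\begin{lem}\label{lem:torus}
For every $\ell\geq1$, the product $d_1\cdots d_\ell$ is equal to a word in the letters $\alpha_1^{\pm1},\ldots,\alpha_\ell^{\pm1}$ and $\beta$, in which $\beta$ occurs at least once and $\beta^{-1}$ does not occur.
\end{lem}
\begin{proof}
By \eqref{eq:star} we may assume that $\ell\geq3$, and argue by induction. A regular neighbourhood of $\beta\cup\alpha_1\cup\dots\cup\alpha_{\ell-1}$ has boundary $d_1,\ldots,d_{\ell-2},d$, where $d$ surrounds $d_{\ell-1}$ and $d_\ell$. So $d_1\cdots d_{\ell-2}d=w_1\beta w_2$, where $w_1,w_2$ are words in $\alpha_1^{\pm1},\ldots,\alpha_{\ell-1}^{\pm1}$ and $\beta$. The element $e=d_{\ell-1}d_\ell d^{-1}$ commutes with all of these letters, so
\[
d_1\cdots d_\ell=w_1(e\beta)w_2.
\]
It remains to write $e\beta$ as a word of the required form.

Put $s=\alpha_{\ell-1}\alpha_1$, $y=\alpha_\ell$ and $X=\beta s\beta$. Apply \eqref{eq:star} to neighbourhoods of $\beta\cup\alpha_{\ell-1}\cup\alpha_\ell\cup\alpha_1$ and of $\beta\cup\alpha_{\ell-1}\cup\alpha_1$. These have one boundary curve in common, and cancelling it gives $e=(sy\beta)^3(s\beta)^{-4}$. The braid relations give $sX=Xs$, so $(s\beta)^4=X^2s^2$. Since $s$ also commutes with $y$,
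\[
yXysX=ys\beta s(\beta y\beta)s\beta=ys\beta s(y\beta y)s\beta=(sy\beta)^3.
\]
Hence $e=s^{-1}yXyX^{-1}$, and
\[
e\beta=s^{-1}y\,\beta s\,(\beta y\beta^{-1})\,s^{-1}=s^{-1}y\;\beta\;sy^{-1}\;\beta\;ys^{-1}.\qedhere
\]
\end{proof}

\section{Cofinality of boundary Dehn twists}\label{sec:cofinal}

The next proposition is the main step in the proof of Theorem \ref{thm:cofinal}. It rests on the principle behind the Dehornoy ordering \cite{Dehornoy}: a word in which one generator occurs with only one sign must move a point that is fixed by the other generators and moved by that one.

\begin{prop}\label{prop:fixed}
Let $g,m\geq1$, and let $\Mod(\Sigma_g^m)$ act on $\RR$. If every boundary twist and every nonseparating twist has a fixed point, then there is a global fixed point.
\end{prop}
\begin{proof}
Draw a circle in the plane with $g-1$ disjoint parallel chords, so that there are $g$ bounded faces in a row. Attach $m$ legs from the outside to the arc that bounds the first face. We realise $\Sigma_g^m$ as the boundary of a regular neighbourhood of this graph in $\RR^3$, with a disc removed at the tip of each leg. The meridians of the edges cut the surface into pairs of pants. The meridians of the legs are parallel to the boundary, and all other meridians are nonseparating. Let $\beta_i$ be the curve that runs around the $i$th face. The twists about the meridians and the $\beta_i$ include the usual generators of $\Mod(\Sigma_g^m)$ \cite[Section 4.4.4]{FM}.

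By Lemma \ref{lem:common}, the twists about the meridians have a common fixed point $t$. Fix $i$. The pairs of pants at the vertices of the $i$th face, glued along the meridians of that face, form a torus with holes as in Lemma \ref{lem:torus}, with $\beta=\beta_i$. All of its curves $\alpha_1,\ldots,\alpha_\ell$ and $d_1,\ldots,d_\ell$ are meridians. So the word given by Lemma \ref{lem:torus} fixes $t$.

Suppose that $T_{\beta_i}(t)>t$. Then each letter of the word maps each of $[t,\infty)$ and $(t,\infty)$ into itself, and the letter $T_{\beta_i}$ maps the first set into the second. So the word moves $t$, a contradiction. The case $T_{\beta_i}(t)<t$ is symmetric. Thus every generator fixes $t$.
\end{proof}

The next two lemmas remove the hypothesis on nonseparating twists. Both use the fact that an element conjugate to its inverse has a fixed point in any action on $\RR$.

\begin{lem}\label{lem:nonsep}
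If $g\geq2$ and $m\geq 1$, then nonseparating twists have fixed points in every action of $\Mod(\Sigma_g^m)$ on $\RR$.
\end{lem}
\begin{proof}
Otherwise, after reversing orientation if necessary, every nonseparating twist moves every point to the right. Choose a two-holed torus with connected complement, and label its curves $\alpha_1,\alpha_2,\beta,d_1,d_2$ as in \eqref{eq:star}. Each union $\alpha_i\cup d_i$ is nonseparating, so some mapping class exchanges $\alpha_i$ and $d_i$. Hence $T_{\alpha_i}T_{d_i}^{-1}$ is conjugate to its inverse. By Lemma \ref{lem:common} these two elements have a common fixed point $t$. This gives the contradiction
\[
T_{\alpha_1}T_{\alpha_2}(t)=T_{d_1}T_{d_2}(t)=(T_{\alpha_1}T_{\alpha_2}T_\beta)^4(t)>T_{\alpha_1}T_{\alpha_2}(t).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:genusone}
Let $m\geq 1$, and let $\Mod(\Sigma_1^m)$ act on $\RR$. If every boundary twist has a fixed point, then so does every nonseparating twist.
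\end{lem}
\begin{proof}
Suppose not. We may assume that every nonseparating twist moves every point to the right, and that one of them, $T_\alpha$, is $t\mapsto t+1$. Then $\tau$ is defined on the centraliser of $T_\alpha$. Let $a$ be another nonseparating curve disjoint from $\alpha$, and let $\beta$ meet each of $a$ and $\alpha$ once. Conjugation by $(T_aT_\alpha T_\beta)^2$ exchanges $T_a$ and $T_\alpha$. So $T_aT_\alpha^{-1}$ has a fixed point, and $\tau(T_a)=1$.

Cutting along $\alpha$ gives an annulus with a set $H$ of $m$ holes. For $A\subset H$, let $c_A$ be a curve in this annulus that bounds a disc containing exactly the holes in $A$. The number $f(A)=\tau(T_{c_A})$ does not depend on the choice of $c_A$, and by hypothesis $f(A)=0$ when $|A|\leq1$. If $\beta$ meets $\alpha$ once, then $T_{c_H}=(T_\alpha T_\beta)^6$ for a suitable choice of $c_H$. Therefore $f(H)\geq6$.

Let $A$ and $B$ be disjoint and nonempty. Take a subannulus containing exactly the holes in $A\cup B$, and remove the discs bounded by $c_A$ and $c_B$. This leaves a lantern, in which we choose $x$ and $y$ nonseparating and $w=c_{A\cup B}$. The elements $T_xT_\alpha^{-1}$ and $T_yT_\alpha^{-1}$ have fixed points, and by \eqref{eq:lantern} their product has translation number
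\begin{equation}\label{eq:defect}
f(A)+f(B)-f(A\cup B).
\end{equation}
By Lemma \ref{lem:pairs}(1), this has absolute value at most $1$.

Let $A_0$ be minimal among the sets with $f(A_0)\neq0$. Splitting $A_0$ into two nonempty parts gives a lantern for which \eqref{eq:defect} equals $-f(A_0)$, so $|f(A_0)|\leq1$. If $f(H\setminus A_0)\neq0$, then $H\setminus A_0$ contains a second minimal set. The two corresponding lanterns can be placed in disjoint subannuli, which contradicts Lemma \ref{lem:pairs}(2). So $f(H\setminus A_0)=0$, and the bound on \eqref{eq:defect} gives $f(H)\leq2$. This contradicts $f(H)\geq 6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cofinal}]
A finite orbit in $\RR$ consists of global fixed points, so it suffices to treat $\PMod(\Sigma_{g,n}^b)$. Pull the action back to $\Mod(\Sigma_g^{n+b})$, so that the $n$ new boundary twists act trivially. By Proposition \ref{prop:fixed} and Lemmas \ref{lem:nonsep} and \ref{lem:genusone}, some boundary twist $T_C$ has no fixed point.

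Now let $g\geq2$, normalise the action at $C$, and let $C'$ be another boundary component. The closed surface of genus $g$ contains two disjoint pairs of pants whose boundary curves are all nonseparating. Place $C$ in the first, $C'$ in the second, and the other boundary components outside both. We obtain disjoint lanterns in which all the curves of the lantern relation other than $C$ and $C'$ are nonseparating. By Lemma \ref{lem:nonsep} and \eqref{eq:lantern}, they contain curves $x,y$ and $x',y'$, whose twists have fixed points, such that
\begin{equation}\label{eq:maximal}
\tau(T_xT_y)=\tau(T_C)=1,\qquad\tau(T_{x'}T_{y'})=\tau(T_{C'}).
\end{equation}
Lemma \ref{lem:pairs}(2) gives $\tau(T_{C'})=0$, so $T_{C'}$ has a fixed point. The statement about orderings follows by taking dynamic realisations.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:conjecture} and \ref{cor:noaction}]
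Suppose that the dynamic realisation of an ordering is normalised at $C_i$. By Theorem \ref{thm:cofinal}, the element $T_{C_1}^{m_1}\cdots T_{C_b}^{m_b}$ has translation number $m_i$, so it is cofinal if and only if $m_i\neq0$. Every $i$ occurs, as we see from the orderings associated to the standard actions recalled in Section \ref{sub:fdtc}. This proves Corollary \ref{cor:conjecture}.

If $\PMod(\Sigma_{g,n})$ acted nontrivially on $\RR$, it would act with no global fixed point on a component of the complement of its global fixed set. This contradicts Theorem \ref{thm:cofinal}, because there are no boundary twists.
\end{proof}

\section{Fractional Dehn twist coefficients and rigid actions on \texorpdfstring{$\RR$}{R}}\label{sec:rigid}

\subsection{Fractional Dehn twist coefficients}\label{sub:fdtc}
Let $Z$ be a hyperbolic surface with geodesic boundary and with cusps at its marked points, and choose a base point on a boundary component $C$. The geodesics issuing from the base point are parameterised by a line, on which $\Mod(Z)$ acts by way of the boundary of the universal cover \cite[Section 2]{SW}. This is the Nielsen--Thurston, or \emph{standard}, action at $C$. It can be normalised at $C$, and its translation number is then the fractional Dehn twist coefficient $c(h,C)$ \cite[Theorem 4.16]{IK}. We use three standard properties.
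\begin{enumerate}[(S1)]
\item A positive twist $T_a$ satisfies $T_a(t)\geq t$ for all $t$. The inequality is strict if the geodesic $t$ crosses the geodesic representative of $a$ \cite[Proposition 2.4]{SW}.
\item If $h$ fixes an essential arc starting on $C$, then $c(h,C)=0$.
\item If $h$ is supported in a $\pi_1$-injective hyperbolic subsurface $Y$ containing $C$, then $c(h,C)$ is the same in $Y$ as in $Z$.
\end{enumerate}
Property (S2) holds because the arc gives a fixed point. For (S3), both coefficients can be computed from the action on those lifts of the base point that lie in the universal cover of $Y$.

\subsection{The type of an action}
For the rest of this section, $S=\Sigma_{g,n}^b$ with $g\geq2$, and $\Mod(S)$ acts on $\RR$, normalised at $C$. By Section \ref{sec:cofinal}, $\tau$ vanishes on nonseparating twists and on $T_j$ for all $j\in J$. The first equation in \eqref{eq:maximal} shows that $\tau$ is not a homomorphism on $\PMod(S)$. So the action has a minimal model, and $\PMod(S)$ acts minimally on its circle.

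Any two choices of $\gamma_j$ are related by a mapping class, and so are the curves $\gamma_j$ belonging to different marked points. The first assertion of Theorem \ref{thm:types} therefore follows from the next lemma.

\begin{lem}\label{lem:type}
For each $j\in J$, the number $t=\tau(T_{\gamma_j})$ is either $0$ or the reciprocal of a positive integer.
\end{lem}
\begin{proof}
Take a lantern bounded by $C$, $j$ and two nonseparating curves, with $w=\gamma_j$ and with $x,y$ nonseparating. By \eqref{eq:lantern} and Lemma \ref{lem:pairs}(1) we have $1-t\leq1$, so $t\geq0$.

Suppose that $t>0$. On the side of $\gamma_j$ that has genus $g$, take a lantern bounded by $\gamma_j$ and three nonseparating curves. It contains nonseparating curves $x,y$ with $\tau(T_xT_y)=t$. Let $k=\lfloor1/t\rfloor$ and $\theta=T_CT_{\gamma_j}^{-k}$. Then $\theta$ commutes with $T_x$ and $T_y$, and $0\leq\tau(\theta)<t$. Lemma \ref{lem:pairs}(1) forces $\tau(\theta)=0$, that is, $t=1/k$.
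\end{proof}

\begin{prop}\label{prop:forget}
If $k_j=1$, then $K_j$ acts trivially in the minimal model.
\end{prop}
\begin{proof}
Choose a five-holed sphere $W\subset S$ with connected complement, whose boundary consists of $C$, $j$ and three curves $u,v,d$. Draw $W$ as a disc bounded by $d$, with the holes $C,u,j,v$ at the vertices of a convex quadrilateral, in this cyclic order. We write $[Cu]$ for the convex curve surrounding $C$ and $u$ and also for its twist, and similarly for other sets of holes. Every such curve that surrounds $u$ or $v$ is nonseparating in $S$, and $[Cj]$ is a choice of $\gamma_j$. Put
\[
x=[Cu],\qquad x'=[Cuj],\qquad y=[Cv],\qquad y'=[Cvj].
\]
Let $L$ be the lantern with boundary $C,u,v,[Cuv]$. Applying \eqref{eq:lantern} to $L$, and to the lanterns with boundaries $C,[uj],v,d$ and $[Cj],u,v,d$, gives
\[
\tau(xy)=\tau(x'y)=\tau(x'y')=1.
\]

We now work on the circle. By Lemma \ref{lem:pairs}(3), the set $\Fix(y)$ lies in a component $X$ of $S^1\setminus\Fix(x)$, and in a component $X'$ of $S^1\setminus\Fix(x')$. The twists $y$ and $y'$ commute, so they have a common fixed point. Hence $X'$ is also the component of $S^1\setminus\Fix(x')$ that contains $\Fix(y')$. We will show that $K_j$ preserves $X$.

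The lantern $L$ is a neighbourhood of $C$ together with two arcs from $C$ to itself, one around $u$ and one around $v$, and $S\setminus L$ is connected. So $K_j$ is generated by $T_j$, the pushes along loops in $S\setminus L$, and two further pushes $\phi$ and $\psi$. The loop defining $\phi$ leaves $W$ through $d$, re-enters through $u$, and returns to $j$ along a straight segment. The loop defining $\psi$ does the same with $v$ in place of $u$. With the pushes taken in the appropriate direction,
\[
\phi x\phi^{-1}=x',\qquad\phi y\phi^{-1}=y,\qquad\psi x\psi^{-1}=x,\qquad\psi y\psi^{-1}=y'.
\]
Therefore $\phi(X)=X'$. Also $\psi(X)$ is a component of $S^1\setminus\Fix(x)$ containing $\Fix(y')$, and $\Fix(y')$ meets $\Fix(y)$, so $\psi(X)=X$. The remaining generators commute with $x$ and $y$, so they preserve $X$ too. It remains to prove that $X=X'$.

The element $x'x^{-1}$ is a push of $j$ along a loop that misses the arc around $u$. So it is a product of generators other than $\phi$, and it preserves $X$. Thus $x'$ fixes the endpoints of $X$. Since $X\cap X'\neq\emptyset$, we get $X'\subset X$.

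In the other direction, the lantern relation for $C,u,j,[Cuj]$ writes $x$ as a product of $T_C$, $T_u$, $T_j$, $x'$, $[uj]^{-1}$ and $[Cj]^{-1}$. The element $x'$ preserves $X'$, and $[Cj]$ commutes with $x'$ and $y'$. The other factors commute with $x'$ and $y$. So every factor preserves $X'$. Hence $x$ fixes the endpoints of $X'$, and $X\subset X'$.

We have shown that $K_j$ has a fixed point on the circle. It is normal in $\PMod(S)$, which acts minimally, so $K_j$ acts trivially on the circle and by integer translations on $\RR$. Finally, $K_j$ is generated by $T_j$ and by pushes along nonseparating simple loops. These all have translation number $0$.
\end{proof}

\subsection{Actions with all \texorpdfstring{$k_j$}{kj} infinite}
Consider a surface of genus $g\geq 2$ with $\ell\geq0$ punctures and Euler characteristic $\chi$. Its fundamental group is
\[
\pi=\langle a_1,b_1,\ldots,a_g,b_g,q_1,\ldots,q_\ell\mid[a_1,b_1]\cdots[a_g,b_g]\,q_1\cdots q_\ell\rangle.
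\]
Given an action of $\pi$ on $S^1$, lift the generators to $\HZ$. The relator becomes translation by an integer $e$, and the \emph{Euler number} of the action is $e-\sum_j\tau(\tilde q_j)$, up to a sign convention. We need the following theorem, due to Matsumoto \cite{Matsumoto} for $\ell=0$ and to Burger, Iozzi and Wienhard \cite[Section 4]{BIW} in general.

\begin{thm}\label{thm:maximal}
An action of $\pi$ on $S^1$ with Euler number $\pm\chi$ is semiconjugate to the boundary action of a complete hyperbolic structure of finite area. The sign determines the orientation of the circle.
\end{thm}

The strategy of applying this theorem to the point-pushing subgroup, and then using normality, is that of Mann and Wolff \cite{MW}.

\begin{prop}\label{prop:infinite}
If $k_j=\infty$ for all $j\in J$, then the minimal model of the action is conjugate to that of the standard action at $C$.
\end{prop}
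\begin{proof}
The group $\pi=K_C/\langle T_C\rangle=\pi_1(S_C)$ is normal in $\Mod(S)/\langle T_C\rangle$, and it acts on $S^1$. By the Poincar\'e--Hopf theorem, its standard generators have lifts to $K_C$ that satisfy
\[
[a_1,b_1]\cdots[a_g,b_g]\prod_{j\in J}q_j=T_C^{\pm\chi(S_C)}.
\]
Here $q_j$ is conjugate to the tangent lift of a simple loop around $j$, that is, to $(T_{\gamma_j}T_j^{-1})^{\pm1}$. By hypothesis $\tau(q_j)=0$. So the Euler number of $\pi$ is $\pm\chi(S_C)$, with a sign that does not depend on the action. The same applies to the standard action, since it has every $k_j=\infty$ by (S2).

Let $\rho$ and $\rho'$ be the minimal models of the two actions. By Theorem \ref{thm:maximal}, $\pi$ has no finite orbit in either, so it acts minimally on both circles. After a conjugation we may therefore assume that $\rho$ and $\rho'$ induce the same Fuchsian action of $\pi$. For $h\in\Mod(S)$, the circle homeomorphism $\rho(h)^{-1}\rho'(h)$ commutes with $\pi$. So it fixes the attracting fixed points of the hyperbolic elements, which are dense, and it is the identity.

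The two actions on $\RR$ thus differ by a homomorphism $\Mod(S)\to\ZZ$. It vanishes on nonseparating twists, because these have fixed points in both actions. They generate a subgroup of finite index, so the homomorphism is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:types}(1) and Corollary \ref{cor:fdtc}]
The subgroups $K_j$ with $k_j=1$ generate $\ker F\cap\PMod(S)$, which has finite index in $\ker F$. Finite groups act trivially on $\RR$, so Proposition \ref{prop:forget} shows that the minimal model factors through the surjection $F$. The induced action has $k_j=\infty$ at every remaining $j$. By Proposition \ref{prop:infinite} its translation number is $c(\,\cdot\,,C)$, which proves Theorem \ref{thm:types}(1).

In Corollary \ref{cor:fdtc}, the limit is $\tau(h)$ by \eqref{eq:floor}, and $T_{\gamma_j}$ fails to be cofinal exactly when $k_j=\infty$. If this holds for all $j$, then $\tau=c(\,\cdot\,,C)$ by what we have just proved. Conversely, $c(T_{\gamma_j},C)=0$ by (S2).
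\end{proof}

\section{Branched covers and nonstandard translation numbers}\label{sec:flexible}

In this section we fix $S=\Sigma_{g,n}^b$ with $g\geq2$, a boundary component $C$, and a tuple $(k_j)$ that is constant on the marked points. We assume that $2\leq k_q<\infty$ for some $q\in J$, and we put $\kappa=k_q$. The actions we construct come from lifting mapping classes to a cover with branching orders $k_j$. The flexibility comes from the other lifts of $C$, each of which can be kept or forgotten according to any invariant rule.

\subsection{A finite quotient and a family of arcs}
Cap $C$ with a disc $\Delta$ centred at a point $p$, and cap each of the other boundary components with a once-marked disc. This gives a closed surface $\Sigma$, and we regard $J$ as a subset of $\Sigma$. Each element of $\Mod(S)$ determines a homeomorphism of $\Sigma$, up to isotopy relative to $\Delta\cup J$, which fixes $\Delta$ pointwise and permutes $J$ preserving $(k_j)$.

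Let $\Gamma$ be the fundamental group, based at $p$, of the orbifold $\Sigma$ with a cone point of order $k_j$ at each $j$ with $k_j<\infty$. Then $\Mod(S)$ acts on $\Gamma$ by automorphisms. Fix a separating simple loop $\lambda\subset\Sigma\setminus J$, based at $p$, one side of which has genus one and meets $J$ only in $q$.

\begin{lem}\label{lem:quotient}
There is a finite quotient $Q$ of $\Gamma$, with $\Mod(S)$-invariant kernel, that has the following two properties. The loop around $j$ has order $k_j$ in $Q$ whenever $k_j<\infty$. No nontrivial element of $\langle\lambda\rangle\subset Q$ is conjugate to a power of the loop around $q$.
\end{lem}
\begin{proof}
The Fuchsian group $\Gamma$ has a torsion-free characteristic subgroup of finite index. Let $Q_1$ be the quotient, and let $N_1$ be the order of $\lambda$ in $Q_1$. Choose standard generators of $\pi_1(\Sigma)$ with $\lambda=[a_1,b_1]$. Map $\pi_1(\Sigma)$ to the Heisenberg group over $\ZZ/N_1$ by sending $a_1,b_2$ to one standard generator, $b_1,a_2$ to the other, and the remaining generators to the identity. The image of $\lambda$ has order $N_1$. Passing to a characteristic subgroup of the kernel gives a finite characteristic quotient $Q_0$ of $\pi_1(\Sigma)$ in which the order of $\lambda$ is a multiple of $N_1$.

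Let $Q$ be the image of $\Gamma$ in $Q_0\times Q_1$. The projection to $Q_0$ is injective on $\langle\lambda\rangle$ and kills the loop around $q$, which gives the second property.
\end{proof}

Let $N$ be the order of $\lambda$ in $Q$. Suppose that $e$ is an arc from $p$ to $q$, transverse to $\lambda$. For $y\in e\cap\lambda$, let $w(y)\in H_1(\Sigma;\ZZ)$ be the class of the loop that follows $e$ from $p$ to $y$ and returns along $\lambda$. This is well defined because $\lambda$ is null-homologous, and $w(p)=0$.

\begin{lem}\label{lem:spiral}
For each odd prime $r$ there is a simple arc $e_r$ from $p$ to $q$, otherwise missing $J$, and a point $y_r\in e_r\cap\lambda$, with the following properties. The class $w(y_r)$ is $r$ times a primitive class. For every $y\in e_r\cap\lambda$ other than $p$ and $y_r$, the class $w(y)$ is not divisible by any odd prime.
\end{lem}
\begin{proof}
We represent $\Sigma$ as the Riemann sphere with handles attached, with $\lambda=\RR\cup\{\infty\}$ and $p=1$. Let $U_i$ be the upper semicircle from $i$ to $-i$, and let $L_i$ be the lower semicircle from $-i$ to $i+1$. Let $e_r$ be the spiral $U_1L_1\cdots U_{r+1}L_{r+1}$, continued a short distance into the upper half-plane to end at $q$. Let $y_r$ be the endpoint of $L_{r+1}$.

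In the upper half-plane, attach one handle with one foot inside $U_1$ and the other between $U_r$ and $U_{r+1}$. In the lower half-plane, attach one handle with one foot between $L_1$ and $L_2$ and the other outside $L_{r+1}$. Place all other handles, and the rest of $J$, in the lower half-plane outside $L_{r+1}$. The resulting configuration of $\lambda$, $p$ and $J$ is homeomorphic to the one fixed above.

Let $\xi$ and $\eta$ be the classes of counterclockwise circles around the inner feet of these two handles. They are part of a basis of $H_1(\Sigma;\ZZ)$. Closed up along $\lambda$, the arc $U_i$ has class $\xi$ for $i\leq r$ and class $0$ for $i=r+1$. The arc $L_i$ has class $0$ for $i=1$ and class $\eta$ for $i\geq2$. In the coordinates $(\xi,\eta)$, the successive values of $w$ after $p$ are therefore
\[
(1,0),\ (1,0),\ (2,0),\ (2,1),\ (3,1),\ \ldots,\ (r,r-2),\ (r,r-1),\ (r,r-1),\ (r,r).
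\]
In each pair except the last, the coordinates differ by $1$ or $2$.
\end{proof}

Let $A$ be a thin annular neighbourhood of $\Delta\cup\lambda$, with boundary curves $a$ and $a'$. Let $D_r$ be a thin disc neighbourhood of $\Delta\cup e_r$, so that $\partial D_r$ is a choice of $\gamma_q$. Define
\[
h_r=T_a^N\,T_{a'}^N\,T_{\partial D_r}^\kappa\,T_C^{-1}\in\PMod(S).
\]

\subsection{Actions from finite covers}

\begin{prop}\label{prop:covers}
There is $\epsilon>0$ with the following property. Let $R$ be a finite set of at least two odd primes, and let $I\subset R$. Then $\Mod(S)$ has an action normalised at $C$, of type $(k_j)$, such that $\tau(h_r)\geq\epsilon$ for $r\in I$ and $\tau(h_r)=0$ for $r\in R\setminus I$.
\end{prop}
\begin{proof}
Let $M$ be the product of the primes in $R$. Let $\widehat\Sigma\to\Sigma$ be the regular branched cover whose deck group is the image of $\Gamma$ in $Q\times H_1(\Sigma;\ZZ/M)$. It has branching order $k_j$ over each $j$ with $k_j<\infty$, and is unbranched elsewhere. Fix a lift $\hat p$ of $p$, and let $\widehat\Delta$ be the lift of $\Delta$ that contains it. Every lift of $p$ is the image of $\hat p$ under a unique deck transformation. The image of that transformation in $H_1(\Sigma;\ZZ/M)$ is called the \emph{label} of the lift.

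Mark each lift of $p$ whose label is nonzero and divisible by some prime in $I$. Mark also every preimage of a point $j$ with $k_j=\infty$. Let $Z$ be the marked surface obtained by removing the interior of $\widehat\Delta$, and let $\widehat C=\partial Z$.

The homeomorphisms of $\Sigma$ arising from $\Mod(S)$ have unique lifts fixing $\hat p$, and isotopies lift as well. These lifts act on labels by automorphisms of $H_1(\Sigma;\ZZ/M)$, so they preserve the marked set. We obtain a homomorphism $\Phi:\Mod(S)\to\Mod(Z)$. It satisfies $\Phi(T_C)=T_{\widehat C}$, since the other lifts of $\partial\Delta$ bound discs with at most one marked point. Composing $\Phi$ with the standard action gives an action normalised at $C$, with
\[
\tau(h)=c(\Phi(h),\widehat C).
\]

We first compute the type. Let $D\subset\Sigma$ be the disc bounded by $\gamma_j$. If $k_j=\infty$, then $\Phi(T_{\gamma_j})$ fixes an arc from $\widehat C$ to a marked point over $j$, so $\tau(T_{\gamma_j})=0$. If $k_j<\infty$, then the preimage of $D$ is a union of discs, each covering $D$ with degree $k_j$, and $T_{\gamma_j}^{k_j}$ lifts to the product of the twists about their boundaries. The disc containing $\hat p$ has no marked points, because its lifts of $p$ have label $0$. So its boundary is parallel to $\widehat C$. Thus $\Phi(T_{\gamma_j}^{k_j}T_C^{-1})$ is the product of the twists about the boundaries of the other discs. Some essential arc from $\widehat C$ misses these discs, and (S2) gives $\tau(T_{\gamma_j})=1/k_j$.

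Now fix $r\in R$. Since $\lambda$ has order $N$ in the deck group, $\Phi(h_r)$ is a product of positive twists. These are the twists about all components of the preimages of $a$ and $a'$, and about the boundaries of those components of the preimage of $D_r$ that do not contain $\hat p$.

Let $\hat\lambda$ and $\widehat A$ be the components of the preimages of $\lambda$ and $A$ that contain $\hat p$, and write $\partial\widehat A=\hat a\cup\hat a'$. The curve $\hat\lambda$ projects to $\lambda^N\neq1$ in $\pi_1(\Sigma)$. The lifts of $p$ on it have label $0$, so $\widehat A$ contains no marked points. Each component of the preimage of $e_r$ is a \emph{star} with $\kappa$ legs, centred at a point over $q$. Its tips are lifts of $p$, and they all have the same label. If a star meets $\hat\lambda$ at a point over $y\in e_r\cap\lambda$, then this label is $-w(y)$ modulo $M$.

\emph{Case 1: $r\notin I$.} By Lemma \ref{lem:spiral}, no star meeting $\hat\lambda$ has marked tips. The twists about the corresponding discs are therefore trivial, apart from the one around $\hat p$, which is not a factor of $\Phi(h_r)$. All other twisting curves miss $\hat\lambda$. So $\Phi(h_r)$ fixes the essential arc $\hat\lambda\cap Z$, and $\tau(h_r)=0$ by (S2).

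\emph{Case 2: $r\in I$.} Choose a point of $\hat\lambda$ over $y_r$, and consider the star through it. Its label is divisible by $r$, and is nonzero because $|R|\geq2$. So all $\kappa$ of its tips are marked.

We claim that this star meets $\hat\lambda$ only once. By Lemma \ref{lem:spiral} and a comparison of labels, any intersection point lies over $y_r$. Two such points differ by a deck transformation in $\langle\lambda\rangle$. This transformation preserves the star and so fixes its centre. It is therefore conjugate to a power of the loop around $q$, and so is trivial in $Q$ by Lemma \ref{lem:quotient}. It is also trivial in homology, which proves the claim.

Let $\widehat D$ be the component of the preimage of $D_r$ that contains this star. By the claim, $\widehat D$ crosses $\widehat A$ in a single band. It has one marked point on one side of the band and $\kappa-1\geq1$ on the other side. Put
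\[
Y=(\widehat A\cup\widehat D)\cap Z,\qquad f=T_{\hat a}\,T_{\hat a'}\,T_{\partial\widehat D},
\]
enlarging $Y$ by a collar so that these three curves lie in its interior. Then $Y$ is a three-holed sphere with $\kappa$ marked points. Its two boundary curves other than $\widehat C$ project to curves freely homotopic to $\lambda^{\pm N}$ in $\Sigma$, so $Y$ is $\pi_1$-injective in $Z$. By (S1), omitting positive twists can only decrease the translation number. Together with (S3), this shows that $\tau(h_r)$ is at least the coefficient $c(f,\widehat C)$ computed in $Y$.

The curves $\hat a$, $\hat a'$ and $\partial\widehat D$ are in minimal position in $Y$, because both parts of $\widehat D\setminus\widehat A$ contain marked points. The component of their complement that contains $\widehat C$ is an annulus with no marked points. Hence every geodesic issuing from $\widehat C$ crosses the geodesic representative of one of the three curves. By (S1), $f$ has no fixed point in the standard action of $\Mod(Y)$, so $c(f,\widehat C)>0$. Up to homeomorphism and the exchange of $\hat a$ with $\hat a'$, the surface $Y$ with its three curves depends only on $\kappa$. We may therefore take $\epsilon=c(f,\widehat C)$.
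\end{proof}

\subsection{Passing to the limit}
The final step uses the continuity of translation numbers on the space of left orderings, as in \cite[Section 3]{BCG}.

\begin{proof}[Proof of Theorem \ref{thm:types}(2)]
Let $I$ be any set of odd primes. For $i\geq 2$, apply Proposition \ref{prop:covers} to the set $R_i$ of the first $i$ odd primes and its subset $I\cap R_i$. Let $\tau_i$ be the resulting translation number. Since $\Mod(S)$ is left-orderable, Section \ref{sub:orders} provides a left ordering $<_i$ with translation number $\tau_i$. By a diagonal argument we may pass to a subsequence along which the orderings $<_i$ converge to a left ordering $<$, in the sense that the comparison of any two given elements is eventually constant.

Each $h\in\Mod(S)$ has a positive power that is a product of nonseparating twists and their inverses. These twists have fixed points, so they move every point by less than $1$ in any normalised action. Hence $\tau_i(h)$ is bounded independently of $i$, and so is $[h]_{<_i}$ by \eqref{eq:floor}. It follows that $T_C$ is positive and cofinal for $<$, and that $[h]_{<_i}=[h]_<$ for all large $i$. Applying this to the powers of $h$ and using \eqref{eq:floor} again, we see that $\tau_i(h)$ converges to the translation number $\tau(h)$ of $<$.

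Thus $<$ has type $(k_j)$, and $I=\{r\mid\tau(h_r)>0\}$. Distinct sets $I$ therefore give distinct functions $\tau$, and there are $2^{\aleph_0}$ choices of $I$.
\end{proof}

It follows that the theorem of Mann and Wolff has no analogue for the pure mapping class group of a surface with several marked points.

\begin{cor}
For $g\geq2$ and $n\geq2$, the group $\PMod(\Sigma_{g,n})$ has $2^{\aleph_0}$ pairwise non-semiconjugate faithful actions on $S^1$.
\end{cor}
\begin{proof}
Take $S=\Sigma_{g,n-1}^1$ and $k_j=2$ for all $j$. The dynamic realisations of the orderings above induce faithful actions of $\PMod(S)/\langle T_C\rangle=\PMod(\Sigma_{g,n})$ on $S^1$. If two of these are semiconjugate, then their minimal models are conjugate. As at the end of the proof of Proposition \ref{prop:infinite}, their translation numbers then agree on $\PMod(S)$. Since $h_r\in\PMod(S)$, they arise from the same set $I$.
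\end{proof}

\section{Surfaces of low genus}\label{sec:low}

We close by checking that the hypotheses on the genus in Theorem \ref{thm:cofinal} and Corollary \ref{cor:conjecture} cannot be weakened.

In genus zero, the quotient of $\Mod(\Sigma_0^4)$ by its boundary twists is a free group of rank two. So $\Mod(\Sigma_0^4)$ acts on $\RR$ with no global fixed point and with all boundary twists acting trivially. The first assertion of Theorem \ref{thm:cofinal} therefore requires $g\geq1$.

In genus one, the abelianisation of $\Mod(\Sigma_1^b)$ is $\ZZ^b$, and the boundary twists generate a subgroup of finite index in it \cite[Section 5]{Korkmaz}. Let $b\geq2$. There is a homomorphism to $\ZZ$ that is nonzero on every boundary twist. It gives an action by translations in which no boundary twist has a fixed point, so the uniqueness in Theorem \ref{thm:cofinal} fails. Moreover, any given element lies in the kernel of some nonzero homomorphism to $\ZZ$, and is not cofinal in the corresponding lexicographic ordering. Thus no element of $\Mod(\Sigma_1^b)$ is cofinal in every left ordering, although by Theorem \ref{thm:cofinal} each ordering has a cofinal boundary twist.

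\begin{thebibliography}{99}

\bibitem{BCG} I. Ba, A. Clay and T. Ghaswala, \emph{Rigidity of braid group actions on $\RR$ and of low-genus mapping class group actions on $S^1$}, Ann. Inst. Fourier (Grenoble), published online 2026; arXiv:2312.10727.

\bibitem{BIW} M. Burger, A. Iozzi and A. Wienhard, \emph{Higher Teichm\"uller spaces: from $\mathrm{SL}(2,\RR)$ to other Lie groups}, Handbook of Teichm\"uller theory, Vol. IV, Eur. Math. Soc., Z\"urich, 2014, 539--618.

\bibitem{CG} A. Clay and T. Ghaswala, \emph{Cofinal elements and fractional Dehn twist coefficients}, arXiv:2210.07044.

\bibitem{CR} A. Clay and D. Rolfsen, \emph{Ordered groups and topology}, Graduate Studies in Mathematics 176, Amer. Math. Soc., 2016.

\bibitem{Dehornoy} P. Dehornoy, \emph{Braid groups and left distributive operations}, Trans. Amer. Math. Soc. 345 (1994), 115--150.

\bibitem{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

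\bibitem{Gervais} S. Gervais, \emph{A finite presentation of the mapping class group of a punctured surface}, Topology 40 (2001), 703--725.

\bibitem{Ghys} \'E. Ghys, \emph{Groups acting on the circle}, Enseign. Math. 47 (2001), 329--407.

\bibitem{HK} P. Hacking and A. Keating, \emph{Homological mirror symmetry for log Calabi--Yau surfaces}, Geom. Topol. 26 (2022), 3747--3833.

\bibitem{IK} T. Ito and K. Kawamuro, \emph{Essential open book foliations and fractional Dehn twist coefficient}, Geom. Dedicata 187 (2017), 17--67.

\bibitem{Korkmaz} M. Korkmaz, \emph{Low-dimensional homology groups of mapping class groups: a survey}, Turkish J. Math. 26 (2002), 101--114.

\bibitem{KO} M. Korkmaz and B. Ozbagci, \emph{On sections of elliptic fibrations}, Michigan Math. J. 56 (2008), 77--87.

\bibitem{MW} K. Mann and M. Wolff, \emph{Rigidity of mapping class group actions on $S^1$}, Geom. Topol. 24 (2020), 1211--1223.

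\bibitem{Matsumoto} S. Matsumoto, \emph{Some remarks on foliated $S^1$ bundles}, Invent. Math. 90 (1987), 343--358.

\bibitem{RW} C. Rourke and B. Wiest, \emph{Order automatic mapping class groups}, Pacific J. Math. 194 (2000), 209--227.

\bibitem{SW} H. Short and B. Wiest, \emph{Orderings of mapping class groups after Thurston}, Enseign. Math. 46 (2000), 279--312.

\end{thebibliography}

\end{document}
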